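\documentclass[aps,prd,preprint]{revtex4-1}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{A sharp bound on the oscillation frequency of trapped neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutrino bound in a potential well oscillates at a frequency that differs from its mass splitting, because the energy levels depend on the mass. The shift has previously been worked out for particular wells, or to first order in the splitting. Here we bound it for wells of arbitrary shape and depth, using the Dirac equation in $1+1$ dimensions and expanding in neither the velocity nor the splitting. If two mass states occupy the same level of a common vector potential, then $(E_j - E_i)/(m_j - m_i) < 1 - \Delta_j/(m_j + 3 m_i)$, where $\Delta_j$ is the gap above the level of $\nu_j$. The coefficient of $\Delta_j$ is the best possible for every pair of masses. It is reached in the nonrelativistic limit by P\"oschl--Teller wells, which reduce to the harmonic potential for quasi-degenerate masses and include the infinite square well in the hierarchical limit. The known zero-point shift of a harmonic trap is thus a limiting case of a floor that no such well can get beneath. We also obtain a nonrelativistic bound for three-dimensional traps with no symmetry.
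\end{abstract}

\maketitle

\section{Introduction}

A neutrino at rest would change flavor at the frequency $\delta m = m_2 - m_1$ set by its rest energies. Motion slows the beat. At momentum $p$ the frequency is $(m_2^2 - m_1^2)/(E_1 + E_2)$, which is $\delta m$ divided by an average Lorentz factor. For a free particle the slowing can be removed by sending $p$ to zero. A bound particle does not have that option, since it is in motion even in its ground state.

The consequences for flavor oscillations were pointed out by Johns \cite{johns2019}, who studied nonrelativistic, quasi-degenerate neutrinos in an infinite square well and in a harmonic potential. For the ground state of the latter, with level spacing $\Delta$, the frequency is
\begin{equation}
E_{2,0} - E_{1,0} \cong \delta m \left( 1 - \frac{\Delta}{4m} \right). \label{johns}
\end{equation}
Chakraborty and Roy \cite{chakraborty2022} later treated the box with relativistic wave equations. The same effect is familiar in trapped atomic clocks, whose two internal states differ in mass. There the first-order shift in a general potential is understood as time dilation \cite{yudin2018}, and the harmonic trap has been analyzed in detail \cite{haustein2019, sorci2025}.

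These calculations leave open how much of Eq.~\eqref{johns} belongs to the harmonic potential and how much to trapping as such. For the Schr\"odinger equation, part of the answer can be assembled from the literature on quarkonium and on eigenvalue inequalities. A sum rule of Bertlmann and Martin \cite{bertlmann1980} bounds the shift at first order in $\delta m$, and a monotonicity theorem of Stubbe \cite{stubbe2010} gives a bound at finite $\delta m$, which will turn out not to be optimal. Neither applies to the Dirac equation. The restrictions matter for neutrinos, whose masses may be far from degenerate and are so small that a binding energy of a few meV can already be relativistic.

In this paper we remove both restrictions. Let $\nu_i$ and $\nu_j$, with positive and unequal masses, obey the one-dimensional Dirac equation in the same vector potential. Let $E_{i,n}$ and $E_{j,n}$ be their $n$th levels, and let $\Delta_{j,n}$ be the distance from $E_{j,n}$ up to the next level of $\nu_j$, or to the continuum if there is none. We will prove that
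\begin{equation}
\frac{E_{j,n} - E_{i,n}}{m_j - m_i} < 1 - \frac{\Delta_{j,n}}{m_j + 3 m_i} \label{main}
\end{equation}
for every well, every level, and either ordering of the masses, and that for no pair of masses can the coefficient of $\Delta_{j,n}$ be increased. To our knowledge the inequality is new even in its nonrelativistic form. That form contains the one-dimensional Bertlmann--Martin inequality and the eigenvalue-ratio bound of Ashbaugh and Benguria \cite{ashbaugh1987} as limiting cases.

As in Ref.~\cite{johns2019}, the trap is a thought experiment, and we assume that it does not convert one mass state into another. Our results apply to each pair of mass states separately, so they hold for any number of flavors. We set $\hbar = c = 1$.

In Sec.~\ref{secsmall} we recall how the frequency enters the flavor evolution and what existing results imply for it. Eq.~\eqref{main} is proved in Sec.~\ref{secrel}. In Sec.~\ref{secnr} we take the nonrelativistic limit and exhibit the wells that saturate the bound. Three-dimensional traps are treated in Sec.~\ref{secthree}, and Sec.~\ref{secconc} contains our conclusions.

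\section{Oscillations at small mass splitting \label{secsmall}}

Consider two flavors with mixing angle $\theta$ and masses $m_1 < m_2$. If $\nu_i$ occupies level $n$ with amplitude $f_{i,n}$, the autocorrelation function of the trapped state is \cite{johns2019}
\begin{equation}
\mathcal{A}(t) = \cos^2 \theta \sum_n |f_{1,n}|^2 e^{i E_{1,n} t} + \sin^2 \theta \sum_n |f_{2,n}|^2 e^{i E_{2,n} t}.
\end{equation}
When a single value of $n$ is populated,
\begin{equation}
|\mathcal{A}(t)|^2 = 1 - \sin^2 2\theta \, \sin^2 \frac{\omega_n t}{2}, \qquad \omega_n = E_{2,n} - E_{1,n}.
\end{equation}
Any other frequency connecting the two spectra differs from one of the $\omega_n$ by level spacings of a single mass state. We therefore concentrate on $\omega_n$.

In the nonrelativistic regime $E_{i,n} = m_i + U_{i,n}$, where $U_{i,n}$ is a level of $p^2/2m_i + V$, counted from $n = 0$. To first order in $\delta m$ the Feynman--Hellmann theorem gives
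\begin{equation}
\omega_n \cong \delta m \left( 1 - \frac{\langle p^2 \rangle_n}{2 m^2} \right).
\end{equation}
The kinetic energy is tied to the spectrum by the dipole sum rules
\begin{equation}
\sum_l (U_l - U_n) |x_{ln}|^2 = \frac{1}{2m}, \qquad \sum_l (U_l - U_n)^2 |x_{ln}|^2 = \frac{\langle p^2 \rangle_n}{m^2}.
\end{equation}
Since $(U_l - U_n)(U_l - U_n - \Delta_n) \geq 0$ for all $l$, they imply $\langle p^2 \rangle_n / 2m \geq \Delta_n / 4$. This is the Bertlmann--Martin argument \cite{bertlmann1980} in one dimension. It shows that Eq.~\eqref{johns} is an upper limit, as long as the neutrino is slow and only the first order in $\delta m$ is kept.

At finite splitting, the best general estimate we know of follows from Ref.~\cite{stubbe2010}. There it is shown, for wells in $d$ dimensions and $z$ not above the continuum threshold, that $m^{-d/2} \sum_n (z - U_n)_+^2$ is a nondecreasing function of $m$. Setting $z = U_{2,1}$ gives
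\begin{equation}
\delta m - \omega_0 \geq \Delta_{2,0} \left[ 1 - \left( \frac{m_1}{m_2} \right)^{d/4} \right]. \label{stubbe}
\end{equation}
This will serve as our benchmark. To go beyond it we compare the wave functions of the two mass states directly, without passing through intermediate masses.

\section{Oscillations in a relativistic trap \label{secrel}}

The Dirac Hamiltonian of $\nu_i$ is
\begin{equation}
\hat{H}_i = \begin{pmatrix} m_i + V(x) & \partial_x \\ -\partial_x & -m_i + V(x) \end{pmatrix}. \label{dirac}
\end{equation}
We assume only that $V$ is real, bounded, and piecewise continuous, and that it tends to zero as $|x| \to \infty$. Its depth, sign, and number of minima are unrestricted. The continuum occupies $|E| \geq m_i$, and the bound states are simple, isolated eigenvalues in between.

Eq.~\eqref{dirac} covers both material and magnetic traps for a Dirac neutrino moving along $x$. In a flavor-blind chiral potential $V_\textrm{NC}(x) (1 - \gamma_5)/2$, the axial part can be absorbed into the phase of the wave function, leaving $V = V_\textrm{NC}/2$. For a common magnetic moment $\mu$ in a transverse field $B_z(x)$, the matrix $\beta \Sigma_z$ is conserved, and $V = \mp \mu B_z$.

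We first need to say what it means for two mass states to occupy the same level. Write a real solution with mass $m$ and energy $E$ as $(u, v) = r (\cos \varphi, \sin \varphi)$. The Dirac equation becomes
\begin{equation}
\varphi' = E - V - m \cos 2\varphi, \qquad r' = - m r \sin 2\varphi. \label{prufer}
\end{equation}
The angle $\varphi$ is the Pr\"ufer phase, and the facts about it in this paragraph are standard \cite{weidmann1987, stadler2010}. For $|E| < m$, define $\chi \in (0, \pi/2)$ by $\cos 2\chi = E/m$. The solution that decays on the left has a phase $\varphi_L$ with $\varphi_L(-\infty) = -\chi$, and the one that decays on the right has a phase $\varphi_R$ with $\varphi_R(+\infty) = \chi$. Eq.~\eqref{prufer} gives $(r^2 \partial_E \varphi)' = r^2$, so that
\begin{equation}
\partial_E \varphi_L = \frac{1}{r^2} \int_{-\infty}^x r^2 \, dx > 0, \qquad \partial_E \varphi_R = - \frac{1}{r^2} \int_x^{\infty} r^2 \, dx < 0. \label{monotone}
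\end{equation}
A bound state occurs when
\begin{equation}
\varphi_L - \varphi_R = n \pi, \label{quant}
\end{equation}
and this integer $n$ is the label of the level. Consecutive levels have consecutive labels, and a level keeps its label as the mass is varied. If $E + m > V$ everywhere, $\varphi$ crosses odd multiples of $\pi/2$ only upward, and $n$ is the number of nodes of $u$.

Now let $\nu_i$ and $\nu_j$ both have a level labeled $n$, and abbreviate
\begin{equation}
\delta = m_j - m_i, \quad M = m_j + m_i, \quad \omega = E_{j,n} - E_{i,n}, \quad \Delta = \Delta_{j,n}, \quad y = \frac{\Delta}{m_j + 3 m_i}.
\end{equation}
The splitting $\delta$ may have either sign, which we call $\sigma$. We suppose that
\begin{equation}
\omega / \delta \geq 1 - y \label{suppose}
\end{equation}
and will arrive at a contradiction. The plan is to construct a function of the phases that, whatever the potential, can pass through zero in only one direction, and then to show that the boundary conditions require it to pass in the other.

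Note first that $y < 1/2$. If $\delta < 0$, this follows from $\Delta < 2 m_j$. If $\delta > 0$, the conditions $E_{j,n} + \Delta \leq m_j$ and $E_{i,n} > -m_i$ give $\omega + \Delta < M$, while Eq.~\eqref{suppose} gives $\omega + \Delta \geq \delta + 4 m_i y$. Hence $4 m_i y < 2 m_i$. In either case the constant
\begin{equation}
c = \frac{\delta \, y}{2 m_j - \delta \, y} \label{cdef}
\end{equation}
is finite and has sign $\sigma$.

Take $0 < D < \Delta$ and consider any three solutions of Eq.~\eqref{prufer} with the following masses and energies:
\begin{equation}
\varphi : \ (m_j, E_{j,n}), \qquad \varphi + \xi : \ (m_j, E_{j,n} + D), \qquad \varphi + \eta : \ (m_i, E_{i,n}). \label{three}
\end{equation}
The potential cancels from the equations for the differences,
\begin{align}
\xi' &= D + 2 m_j \sin \xi \, \sin (2\varphi + \xi), \notag \\
\eta' &= -\omega + m_j \cos 2\varphi - m_i \cos (2\varphi + 2\eta).
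\end{align}
For $0 < \xi < \pi$ we define the continuously differentiable function
\begin{equation}
G = \eta + \arctan ( c \cot \xi ).
\end{equation}
At a zero of $G$ we have $T \equiv \tan \eta = - c \cot \xi$, and therefore $(1 + T^2) G' = (1 + T^2) \eta' - c \, \xi' / \sin^2 \xi$. The two terms are
\begin{align}
(1 + T^2) \, \eta' &= -\omega (1 + T^2) + (\delta + M T^2) \cos 2\varphi + 2 m_i T \sin 2\varphi, \notag \\
c \, \xi' / \sin^2 \xi &= D \left( c + T^2/c \right) + 2 m_j c \cos 2\varphi - 2 m_j T \sin 2\varphi.
\end{align}
Thus $G' = - \Phi \cos^2 \eta$ at any such zero, with
\begin{equation}
\Phi = \omega (1 + T^2) + D \left( c + T^2/c \right) - (\delta - 2 m_j c + M T^2) \cos 2\varphi - 2 M T \sin 2\varphi.
\end{equation}

Let $\Phi_*$ be this expression evaluated at $\omega = \delta (1 - y)$ and $D = \Delta$. Using Eq.~\eqref{cdef}, together with $\Delta + \delta y = 2 M y$ and $\Delta - \delta y = 4 m_i y$, we find
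\begin{align}
\Phi_* &= 2 M y c \cos^2 \varphi + \left[ 2 \delta (1 - y) + 4 m_i y c \right] \sin^2 \varphi - 4 M T \sin \varphi \cos \varphi \notag \\
&~+ \frac{2 M y}{c} \, T^2 \sin^2 \varphi + \frac{2 M (M - \delta y)}{\delta} \, T^2 \cos^2 \varphi.
\end{align}
Since $M - \delta y = M (1 - y) + 2 m_i y$, this regroups into squares:
\begin{align}
\Phi_* &= \frac{2 M y}{c} \left( c \cos \varphi - T \sin \varphi \right)^2 + \frac{2 (1 - y)}{\delta} \left( \delta \sin \varphi - M T \cos \varphi \right)^2 \notag \\
&~+ 4 m_i y \left( c \sin^2 \varphi + \frac{M}{\delta} \, T^2 \cos^2 \varphi \right). \label{squares}
\end{align}
Every coefficient has sign $\sigma$. Moreover, $\Phi_* \cos^2 \eta$ extends to a continuous periodic function of $\varphi$ and $\eta$, and it never vanishes. A zero would require
\begin{equation}
\sin \varphi \cos \eta = 0, \qquad \cos \varphi \sin \eta = 0, \qquad c \cos \varphi \cos \eta = \sin \varphi \sin \eta,
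\end{equation}
and the first two conditions force exactly one side of the third to be zero. So $\sigma \Phi_* \cos^2 \eta$ has a positive minimum. Returning to the actual $\omega$ and $D$,
\begin{equation}
\sigma \Phi \cos^2 \eta = \sigma \Phi_* \cos^2 \eta + \sigma \left[ \omega - \delta (1 - y) \right] - (\Delta - D) \left( |c| \cos^2 \eta + \frac{\sin^2 \eta}{|c|} \right).
\end{equation}
The middle term is nonnegative by Eq.~\eqref{suppose}. We fix $D$ close enough to $\Delta$ that the whole expression is positive. Then, for any potential and any three solutions of the type \eqref{three},
\begin{equation}
G = 0 \quad \Longrightarrow \quad \sigma G' < 0. \label{oneway}
\end{equation}
Once $\sigma G$ is negative it stays negative, provided that $\xi$ remains in $(0, \pi)$.

Next we examine the boundary conditions. Let $\chi$, $\chi_+$, and $\chi_i$ be the asymptotic angles for the three entries of Eq.~\eqref{three}, so that $\chi_+ < \chi$. At the phases $(-\chi, -\chi_+, -\chi_i)$ the function $G$ takes the value
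\begin{equation}
G_0 = \chi - \chi_i + \arctan \left[ c \cot (\chi - \chi_+) \right].
\end{equation}
Its sign can be found by applying Eq.~\eqref{oneway} to an auxiliary problem with $V = 0$ and the same three energies. Start the three phases at $(-\pi/2, 0, -\pi/2)$, where $\xi = \pi/2$ and $\eta = 0$, so that $G = 0$. Each obeys an equation of the form $\varphi' = m (\cos 2\chi - \cos 2\varphi)$. The first and third phases rise monotonically to $-\chi$ and $-\chi_i$, and the second falls monotonically to $-\chi_+$. Along the way $\chi - \chi_+ < \xi \leq \pi/2$, so Eq.~\eqref{oneway} keeps $\sigma G$ negative, and in the limit $\sigma G_0 \leq 0$. If $G_0$ were zero, the constant solutions $(-\chi, -\chi_+, -\chi_i)$ would have $G = G' = 0$, which Eq.~\eqref{oneway} forbids. Hence
\begin{equation}
\sigma G_0 < 0. \label{start}
\end{equation}

Finally we restore the actual potential and take all three phases to be the solutions $\varphi_L$. Then $G \to G_0$ as $x \to -\infty$. By Eq.~\eqref{monotone}, $\xi > 0$. Because $\nu_j$ has no level in $(E_{j,n}, E_{j,n} + D]$, the difference $\varphi_L - \varphi_R$ is still below $(n + 1) \pi$ at the energy $E_{j,n} + D$. Subtracting Eq.~\eqref{quant},
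\begin{equation}
\xi < \pi - \left[ \varphi_R (E_{j,n}) - \varphi_R (E_{j,n} + D) \right] < \pi.
\end{equation}
Eqs.~\eqref{oneway} and \eqref{start} therefore imply that $\sigma G < 0$ on the whole line. But as $x \to +\infty$ the bracket tends to $\chi - \chi_+$, and $\eta$ tends to $\chi_i - \chi$ because the two bound states have the same $n$. Since $\sigma G$ is a decreasing function of $\xi$,
\begin{equation}
\liminf_{x \to +\infty} \sigma G \geq \sigma \left\{ \chi_i - \chi - \arctan \left[ c \cot (\chi - \chi_+) \right] \right\} = - \sigma G_0 > 0.
\end{equation}
This is the contradiction, and Eq.~\eqref{main} is proved.

Using both orderings of a pair $m_1 < m_2$, the result can be written as
\begin{equation}
\delta m - \omega_n > \delta m \, \max \left\{ \frac{\Delta_{2,n}}{m_2 + 3 m_1}, \ \frac{\Delta_{1,n}}{m_1 + 3 m_2} \right\}. \label{both}
\end{equation}
The shift always has the same sign, and it cannot be tuned away by shaping the well. It can be made small only by letting the gap above the occupied level close, for both masses.

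\section{Oscillations in the nonrelativistic limit \label{secnr}}

Eq.~\eqref{main} passes to the Schr\"odinger equation in two steps. First let $V$ have compact support, with $U_{i,n}$, $U_{j,n}$, and $U_{j,n+1}$ all negative. Use the shallow, wide potential $\epsilon^2 V(\epsilon x)$ in Eq.~\eqref{dirac} and set $E = m + \epsilon^2 U$. Eliminating $v$ and rescaling $x$ gives
\begin{equation}
- \left( \frac{u'}{2m + \epsilon^2 (U - V)} \right)' + V u = U u.
\end{equation}
The coefficients, and the decay conditions at the edges of the support, depend smoothly on $\epsilon^2$. Each Schr\"odinger eigenvalue is a simple zero of the matching condition, so it is the limit of a Dirac level with the same number of nodes. Dividing Eq.~\eqref{main} through by $\epsilon^2$ after subtracting 1 from each side, we obtain in the limit
\begin{equation}
\frac{U_{i,n} - U_{j,n}}{m_j - m_i} \geq \frac{U_{j,n+1} - U_{j,n}}{m_j + 3 m_i}. \label{nr}
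\end{equation}

Now let $V$ be any continuous potential that is bounded below on an open interval, finite or infinite, with hard walls at finite ends. The $U_{i,n}$ are understood as min--max values, equal to the continuum threshold once the bound states run out. Since functions of compact support form a core for the energy, the $U_{i,n}$ are limits of the levels obtained with hard walls on compact subintervals. Those in turn are the $K \to \infty$ limits of the levels obtained with walls of finite height $K$, by monotone convergence of quadratic forms \cite{simon1978}. After subtracting $K$, the potential is of the type just treated. Eq.~\eqref{nr} therefore holds for all of these traps, including confining ones.

The bound is attained. Let $\ell = M/|\delta|$, which exceeds 1, and let $q$ be any inverse length. For $m_j > m_i$ take the P\"oschl--Teller well \cite{poschl1933}
\begin{equation}
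V(x) = - \frac{q^2 M}{\delta^2} \, \mathrm{sech}^2 qx. \label{pth}
\end{equation}
Its depth can be written as $q^2 \ell (\ell + 1)/2 m_j$ or as $q^2 \ell (\ell - 1)/2 m_i$. The relevant eigenfunctions, identified by their nodes, are then
\begin{align}
\psi_{j,0} &= \mathrm{sech}^\ell qx, & 2 m_j U_{j,0} &= - q^2 \ell^2, \notag \\
\psi_{j,1} &= \sinh qx \; \mathrm{sech}^\ell qx, & 2 m_j U_{j,1} &= - q^2 (\ell - 1)^2, \notag \\
\psi_{i,0} &= \mathrm{sech}^{\ell - 1} qx, & 2 m_j U_{i,0} &= - q^2 (\ell^2 - 1).
\end{align}
The ratio of $U_{i,0} - U_{j,0}$ to the gap is $1/(2\ell - 1) = \delta/(m_j + 3 m_i)$, which is equality in Eq.~\eqref{nr}. For $m_j < m_i$ take instead
\begin{equation}
V(x) = \frac{q^2 M}{\delta^2} \sec^2 qx, \qquad |qx| < \frac{\pi}{2}. \label{ptt}
\end{equation}
The prefactor is now $q^2 \ell (\ell - 1)/2 m_j = q^2 \ell (\ell + 1)/2 m_i$, and
\begin{align}
\psi_{j,0} &= \cos^\ell qx, & 2 m_j U_{j,0} &= q^2 \ell^2, \notag \\
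\psi_{j,1} &= \sin qx \, \cos^\ell qx, & 2 m_j U_{j,1} &= q^2 (\ell + 1)^2, \notag \\
\psi_{i,0} &= \cos^{\ell + 1} qx, & 2 m_j U_{i,0} &= q^2 (\ell^2 - 1).
\end{align}
The ratio is $-1/(2\ell + 1) = \delta/(m_j + 3 m_i)$, and again there is equality.

If Eq.~\eqref{main} held with a larger coefficient for some pair of masses, the limits taken above would carry that coefficient into Eq.~\eqref{nr}, where one of these two wells would violate it. The coefficient $1/(m_j + 3 m_i)$ is therefore optimal for the Dirac equation as well.

Both traps of Ref.~\cite{johns2019} now appear as extreme cases. As $\delta \to 0$ with $q^2 \propto |\delta|$, Eqs.~\eqref{pth} and \eqref{ptt} become harmonic up to an additive constant, and the bound reduces to Eq.~\eqref{johns}. As $m_i \to \infty$ at fixed $m_j$, we have $\ell \to 1$ and Eq.~\eqref{ptt} becomes the infinite square well. In that limit $U_{i,0} \to \inf V$ for any potential, and Eq.~\eqref{nr} reads
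\begin{equation}
U_{j,1} - \inf V \leq 4 \left( U_{j,0} - \inf V \right),
\end{equation}
which is the theorem of Ashbaugh and Benguria \cite{ashbaugh1987}.

Between these extremes the gain over Eq.~\eqref{stubbe} is appreciable. Take masses of $8.7$ and $50$ meV, roughly the two heavier masses in the normal ordering if the lightest is negligible. Eq.~\eqref{stubbe} with $d = 1$ guarantees a shift of $0.35$ times the gap of the heavier state. The true minimum is $41.3/76.1 \cong 0.54$ times the gap.

Ref.~\cite{johns2019} also allowed the trap to act on the mass states with different strengths. Nonrelativistically this costs nothing. If $\nu_i$ feels $g_i V$ with $g_i > 0$, its Hamiltonian is $g_i$ times that of a particle of mass $g_i m_i$ in the potential $V$. For $g_i m_i \neq g_j m_j$, Eq.~\eqref{nr} becomes
\begin{equation}
\frac{U_{i,n}/g_i - U_{j,n}/g_j}{g_j m_j - g_i m_i} \geq \frac{(U_{j,n+1} - U_{j,n})/g_j}{g_j m_j + 3 g_i m_i},
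\end{equation}
which is again sharp.

\section{Oscillations in three dimensions \label{secthree}}

The simplest three-dimensional trap is a planar guide, with a vector potential $V(x)$ and conserved momentum $\mathbf{p}$ along the plane. The matrix $\boldsymbol{\alpha} \cdot \mathbf{p} + \beta m_i$ anticommutes with $\alpha_x$ and squares to $\varepsilon_i^2 = p^2 + m_i^2$. The Hamiltonian therefore splits into two copies of Eq.~\eqref{dirac} with $m_i$ replaced by $\varepsilon_i$, and
\begin{equation}
\omega_n < \frac{m_2^2 - m_1^2}{\varepsilon_1 + \varepsilon_2} \left( 1 - \frac{\Delta_{2,n}}{\varepsilon_2 + 3 \varepsilon_1} \right).
\end{equation}
For $p \gg m_2$ the right side is the standard frequency $(m_2^2 - m_1^2)/2p$ multiplied by $1 - \Delta_{2,n}/4p$. The bound thus extends to ultrarelativistic neutrinos.

For a trap with no symmetry the phase is unavailable, but nonrelativistic ground states can be handled variationally. We work in $d$ dimensions, on a connected open region with hard walls or on all of space, with $V$ locally integrable and bounded below. Let $h_i = -\nabla^2/2m_i + V$, and suppose that $h_1$ and $h_2$ have normalized ground states $R$ and $\psi$. Both can be taken positive in the region and zero outside it. The idea is to cut $R$ into $d + 1$ trial functions for $h_2$, centered in the manner of Weinberger \cite{weinberger1956} and Hersch \cite{hersch1970}.

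For $q > 0$ and a point $\mathbf{x}_0$, set $s = q |\mathbf{x} - \mathbf{x}_0|$ and define the smooth functions
\begin{equation}
X_0 = \mathrm{sech} \, s, \qquad \mathbf{X} = (X_1, \ldots, X_d) = \frac{\mathbf{x} - \mathbf{x}_0}{|\mathbf{x} - \mathbf{x}_0|} \tanh s.
\end{equation}
They satisfy $\sum_{a=0}^d X_a^2 = 1$, and
\begin{align}
W \equiv \sum_{a=0}^d |\nabla X_a|^2 &= q^2 \left[ \mathrm{sech}^2 s + (d - 1) \frac{\tanh^2 s}{s^2} \right], \notag \\
\nabla \cdot \mathbf{X} &= q \left[ \mathrm{sech}^2 s + (d - 1) \frac{\tanh s}{s} \right].
\end{align}
Since $\mathrm{sech}^2 s \leq (\tanh s)/s \leq 1$,
\begin{equation}
W \leq q \, \nabla \cdot \mathbf{X}, \qquad \nabla \cdot \mathbf{X} \geq d \, q X_0^2. \label{pointwise}
\end{equation}

We choose $\mathbf{x}_0$ and $q$ so that
\begin{equation}
\int \psi R \, \mathbf{X} = 0, \qquad \int R^2 X_0^2 = w \equiv \frac{4 m_1}{4 m_1 + d \, \delta m}. \label{choice}
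\end{equation}
To see that this is possible, consider $\int \psi R \, ( \ln \cosh s - \ln \cosh q |\mathbf{x}| )$ as a function of $\mathbf{x}_0$. It is finite, has a positive-definite Hessian, and grows at infinity. Its unique minimum $\mathbf{x}_0(q)$ is continuous in $q$ and satisfies the first condition. As $q \to \infty$, the integral $\int R^2 X_0^2$ tends to zero uniformly in $\mathbf{x}_0$. As $q \to 0$ we must have $q \, \mathbf{x}_0 \to 0$, since otherwise $\mathbf{X}$ would tend to a nonzero constant along a subsequence and the first condition would fail. Hence $\int R^2 X_0^2 \to 1$, and some intermediate $q$ satisfies the second condition.

Let $I = \int R^2 \, \nabla \cdot \mathbf{X}$. Eq.~\eqref{pointwise}, an integration by parts, and the Cauchy--Schwarz inequality give
\begin{equation}
d \, q w \leq I = - 2 \int R \, \mathbf{X} \cdot \nabla R \leq 2 \sqrt{1 - w} \, \| \nabla R \|. \label{cs}
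\end{equation}
It follows that
\begin{equation}
\int R^2 W \leq q I \leq \frac{I^2}{d \, w} \leq \frac{4 (1 - w)}{d \, w} \| \nabla R \|^2 = \frac{\delta m}{m_1} \| \nabla R \|^2.
\end{equation}
In words, the cost of cutting up $R$ is covered by the kinetic energy saved in going to the heavier mass:
\begin{equation}
\sum_{a=0}^d \langle X_a R | h_2 | X_a R \rangle = \frac{1}{2 m_2} \left( \| \nabla R \|^2 + \int R^2 W \right) + \int V R^2 \leq U_{1,0}.
\end{equation}
By Eq.~\eqref{choice}, the trial functions with $a \geq 1$ are orthogonal to $\psi$ and carry total weight $1 - w$. The left side is therefore at least $w \, U_{2,0} + (1 - w) \, U_{2,1}$. Since $\delta m - \omega_0 = U_{1,0} - U_{2,0}$, we conclude that
\begin{equation}
\delta m - \omega_0 \geq \frac{d \, \delta m}{4 m_1 + d \, \delta m} \, \Delta_{2,0}. \label{ddim}
\end{equation}

For $d < 4$, Bernoulli's inequality gives $(m_2/m_1)^{d/4} < 1 + d \, \delta m / 4 m_1$. Eq.~\eqref{ddim} is thus strictly stronger than Eq.~\eqref{stubbe} in one, two, and three dimensions, for every mass ratio. At first order in $\delta m$ it is saturated by the isotropic harmonic trap.

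For $d = 1$ this is an independent proof of Eq.~\eqref{nr} with $n = 0$ and $m_j > m_i$, and it also settles the case of equality. Equality in Eq.~\eqref{cs} requires $R'$ to be proportional to $R \tanh q (x - x_0)$ on the whole line, so that $R \propto \mathrm{sech}^\lambda q (x - x_0)$. The second condition in Eq.~\eqref{choice} then reads $2\lambda/(2\lambda + 1) = w$, or $\lambda = 2 m_1/\delta m = \ell - 1$. The ground state determines the potential, so Eq.~\eqref{pth} is the only well that attains this bound, up to a translation and an additive constant.

\section{Conclusion \label{secconc}}

The zero-point shift of the oscillation frequency was first found in two solvable wells, for slow neutrinos of nearly equal mass. It depends on none of those features. In any one-dimensional vector potential, at any level and for any masses, the frequency falls short of the mass splitting by more than a definite multiple of the gap above the level (Eq.~\eqref{both}). The multiple is optimal, and the wells that reach it in the nonrelativistic limit are known in closed form (Eqs.~\eqref{pth} and \eqref{ptt}). Nothing in the derivation is specific to neutrinos, so the nonrelativistic bounds apply equally to the internal states of an atom held in a static, state-independent potential.

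Some questions remain. We have found the best bound that is linear in the gap, but not the best nonlinear bound for a deep relativistic well. In three dimensions, Eq.~\eqref{ddim} is nonrelativistic and has been shown to be sharp only at first order in the splitting. Potentials that mix the mass states are not covered. Neither are the Lorentz-scalar walls of Ref.~\cite{chakraborty2022}, for which Eq.~\eqref{main} cannot hold in general: they allow arbitrarily large gaps, while $|dE/dm| = |\langle \beta \rangle|$ never exceeds 1. For the traps considered here, however, the gap above a level sets a minimum for the shift in its oscillation frequency.

\begin{thebibliography}{99}

\bibitem{johns2019}
L.~Johns, Int. J. Mod. Phys. A \textbf{34}, 1950160 (2019), arXiv:1906.01673.

\bibitem{chakraborty2022}
P.~Chakraborty and S.~Roy, \textit{Confined neutrino oscillation}, arXiv:2205.05400.

\bibitem{yudin2018}
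V.~I.~Yudin and A.~V.~Taichenachev, \textit{Mass defect effects in atomic clocks}, arXiv:1703.05290.

\bibitem{haustein2019}
R.~Haustein, G.~J.~Milburn, and M.~Zych, \textit{Mass-energy equivalence in harmonically trapped particles}, arXiv:1906.03980.

\bibitem{sorci2025}
G.~Sorci, J.~Foo, D.~Leibfried, C.~Sanner, and I.~Pikovski, \textit{Quantum signatures of proper time in optical ion clocks}, arXiv:2509.09573.

\bibitem{bertlmann1980}
R.~A.~Bertlmann and A.~Martin, Nucl. Phys. B \textbf{168}, 111 (1980).

\bibitem{stubbe2010}
J.~Stubbe, J. Eur. Math. Soc. \textbf{12}, 1347 (2010), arXiv:0810.1573. See Theorem 1.1 and its proof.

\bibitem{ashbaugh1987}
M.~S.~Ashbaugh and R.~Benguria, Proc. Amer. Math. Soc. \textbf{99}, 598 (1987).

\bibitem{weidmann1987}
J.~Weidmann, \textit{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics Vol.~1258 (Springer, Berlin, 1987).

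\bibitem{stadler2010}
R.~Stadler and G.~Teschl, \textit{Relative oscillation theory for Dirac operators}, arXiv:1003.1218.

\bibitem{simon1978}
B.~Simon, J. Funct. Anal. \textbf{28}, 377 (1978).

\bibitem{poschl1933}
G.~P\"oschl and E.~Teller, Z. Phys. \textbf{83}, 143 (1933).

\bibitem{weinberger1956}
H.~F.~Weinberger, J. Rational Mech. Anal. \textbf{5}, 633 (1956).

\bibitem{hersch1970}
J.~Hersch, C. R. Acad. Sci. Paris S\'er. A \textbf{270}, 1645 (1970).

\end{thebibliography}

\end{document}
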